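\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{note}{Note}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\title[The generator of free-Meixner processes]
{A short proof of the generator formula for Markov processes with free-Meixner laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{free Meixner laws, generator, semicircle law, transition probabilities}

\begin{document}

\begin{abstract}
We derive Bryc's formula for the generator of a Markov process with
free-Meixner laws by clearing the denominator of the transition density.
The argument applies to twice continuously differentiable functions and
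gives an explicit error bound.

The proof uses one trigonometric integral, the Cauchy--Schwarz inequality
and Taylor's formula.
\end{abstract}

\maketitle

\section{Introduction}

The free-Meixner processes form a two-parameter family of non-homogeneous
Markov processes. They are classical versions of free L\'evy processes
\cite{Biane}, and they are also examples of quadratic harnesses \cite{BW05}.
Bryc \cite[Theorem 2.3]{Bryc} showed that their generator is the derivative
of a difference quotient averaged over a semicircle law. His proof, like the
later proofs of more general formulas in \cite{Ansh,BW14}, first finds how
the transition operators act on a whole family of test functions, either
resolvents or polynomials. It then reaches other functions by a second
argument: contour integration in \cite{Bryc}, approximation in \cite{Ansh},
and the method of moments in \cite{BW14}.

Neither step is needed. The transition density is a semicircle density
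divided by a quadratic polynomial. Multiplying the transition probability by
one linear factor of this polynomial removes the possible atom and gives the
conditional mean. Multiplying by the other factor as well gives the generator,
through Taylor's formula. One calculation covers all values of the parameters
and all points of the support, including the edges and the atom.

Section \ref{Sect:Results} recalls the process and states the results.
Section \ref{Sect:Ele} contains the integral and the factorization, from
which the results are deduced in Section \ref{Sect:Proofs}. Appendix
\ref{Sect:Notes} checks the definition of the transition probabilities and
compares the proof with earlier work.

\section{Results}\label{Sect:Results}

Fix $\theta\in\RR$ and $\tau\geq 0$, and put
$I_t=[\theta-2\sqrt{t+\tau},\theta+2\sqrt{t+\tau}]$. If $\theta^2>4\tau$, let
$\beta$ be the root of $z^2+\theta z+\tau=0$ with the larger absolute value,
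and let $T=\beta^2-\tau$. If $\theta^2\leq 4\tau$, let $T=0$.

The free-Meixner process $(X_t)_{t\geq0}$ starts at $X_0=0$. For $0\leq s<t$
and $x\in\supp(X_s)$, the continuous part of its transition probability
$P_{s,t}(x,dy)$ has density
\begin{equation}\label{density}
\frac{1}{2\pi}\,
\frac{(t-s)\sqrt{4(t+\tau)-(y-\theta)^2}}
{\tau(y-x)^2+\theta(t-s)(y-x)+tx^2+sy^2-(s+t)xy+(t-s)^2}
\end{equation}
on $I_t$, and zero elsewhere. The discrete part is
\begin{equation}\label{atom}
\frac{T-t}{T-s}\,\delta_{t/\beta}\qquad\text{if $t<T$ and $x=s/\beta$},
\end{equation}
and is zero otherwise. This is the definition in \cite[Section 2]{Bryc}, with
the cases for the atom merged into one; see Note \ref{N:atom}. The law of
$X_t$ is $P_{0,t}(0,dy)$, so for $t>0$ its support consists of $I_t$ and, when
$t<T$, the point $t/\beta$.

Apart from \eqref{density} and \eqref{atom}, we use only that a transition
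probability is a positive measure of mass one. This is part of the setting of
the theorem, but we also verify it in Note \ref{N:mass}.

For $v>0$ let $w_{\theta,v}$ be the semicircle law with mean $\theta$ and
variance $v$, and write
\begin{equation}\label{W}
W_v(dy)=v\,w_{\theta,v}(dy)
=\frac1{2\pi}\sqrt{\bigl(4v-(y-\theta)^2\bigr)^+}\,dy .
\end{equation}
The measure $W_v$ has mass $v$ and increases with $v$. We denote by
$\|\mu\|=|\mu|(\RR)$ the total variation norm of a signed measure $\mu$.

\begin{proposition}\label{P}
If $t,h>0$ and $x\in\supp(X_t)$, then
\begin{equation}\label{mean}
\int_\RR (y-x)\,P_{t,t+h}(x,dy)=0
\end{equation}
and
\begin{equation}\label{TV}
\left\|\frac{(y-x)^2}{h}\,P_{t,t+h}(x,dy)-w_{\theta,t+\tau}(dy)\right\|
\leq\frac{2h+|x-\theta|\sqrt h}{t+\tau}.
\end{equation}
\end{proposition}

The generator at time $t>0$ is
\begin{equation}\label{def-L}
(L_tf)(x)=\lim_{h\to0^+}\int_\RR\frac{f(y)-f(x)}{h}\,P_{t,t+h}(x,dy).
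\end{equation}

\begin{theorem}\label{T}
Let $t>0$, and let $f$ be a twice continuously differentiable complex-valued
function on an open interval $J\supset\supp(X_t)$. Then the limit
\eqref{def-L} exists uniformly in $x\in\supp(X_t)$, and
\begin{equation}\label{generator}
\begin{split}
(L_tf)(x)&=\frac{\partial}{\partial x}
\int_\RR\frac{f(y)-f(x)}{y-x}\,w_{\theta,t+\tau}(dy)\\
&=\int_\RR\frac{f(y)-f(x)-(y-x)f'(x)}{(y-x)^2}\,w_{\theta,t+\tau}(dy).
\end{split}
\end{equation}
\end{theorem}

Theorem 2.3 of \cite{Bryc} asserts \eqref{generator} for a class
$\mathcal A_t$ of functions, each of which is analytic in an open disk that is
centered at $\theta$ and contains $\supp(X_t)$. It follows from Theorem
\ref{T} by taking for $J$ the real diameter of that disk.

\section{An elementary integral and a factorization}\label{Sect:Ele}

The following integral is classical.

\begin{lemma}\label{L:int}
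If $a\in\CC$ and $|a|^2<V$, then $V-a(y-\theta)+a^2\neq0$ on the support of
$W_V$, and
$$
\int_\RR\frac{W_V(dy)}{V-a(y-\theta)+a^2}=1.
$$
\end{lemma}

\begin{proof}
Put $y=\theta+2\sqrt V\cos\phi$ and $z=a/\sqrt V$, so that $|z|<1$. The
denominator becomes $V(1-ze^{i\phi})(1-ze^{-i\phi})\neq0$, and the integral
becomes
\begin{equation}\label{H}
H(z)=\frac2\pi\int_0^\pi\frac{\sin^2\phi}{1-2z\cos\phi+z^2}\,d\phi .
\end{equation}
Summing two geometric series gives
$$
\sum_{n\geq0}z^n\sin\bigl((n+1)\phi\bigr)=\frac{\sin\phi}{1-2z\cos\phi+z^2},
$$
uniformly in $\phi$. By orthogonality of the sines on $[0,\pi]$, only $n=0$
contributes to \eqref{H}, and $H(z)=1$.
\end{proof}

From now on $t,h>0$ and $x\in\supp(X_t)$, and we abbreviate
$$
v=t+\tau,\qquad u=y-x,\qquad P(dy)=P_{t,t+h}(x,dy).
$$
Choose $a,b\in\CC$ with
$$
a+b=x-\theta,\qquad ab=v,\qquad |a|\leq|b|.
$$
Then $|a|^2\leq v$, $b\neq0$, and
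\begin{equation}\label{factor}
h-au=(v+h)-a(y-\theta)+a^2
\end{equation}
is the denominator in Lemma \ref{L:int} for $V=v+h$.

\begin{lemma}\label{L:key}
We have the identity of complex measures
\begin{equation}\label{key}
(h-bu)\,P(dy)=\frac{h\,W_{v+h}(dy)}{h-au}.
\end{equation}
\end{lemma}

\begin{proof}
For the pair of times $(t,t+h)$, the denominator in \eqref{density} is
\begin{equation}\label{quadratic}
vu^2-h(x-\theta)u+h^2=(h-au)(h-bu).
\end{equation}
So \eqref{key} holds for the continuous part of $P$. If $P$ has an atom, then
$x=t/\beta$ and $v<\beta^2$. Since $-\theta=\beta+\tau/\beta$, we get
$x-\theta=\beta+v/\beta$, and therefore $b=\beta$. The atom sits at
$u=h/\beta$, where $h-bu=0$, so it does not contribute to \eqref{key}.
\end{proof}

\section{Proofs of the main results}\label{Sect:Proofs}

\begin{proof}[Proof of Proposition \ref{P}]
Integrate \eqref{key}. By \eqref{factor} and Lemma \ref{L:int}, the result is
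$h-b\int u\,dP=h$. This proves \eqref{mean}.

Next multiply \eqref{key} by $(h-au)/h$, expand by \eqref{quadratic}, and
subtract $W_v$ from both sides. This gives
\begin{equation}\label{error}
v\left(\frac{u^2}{h}\,P-w_{\theta,v}\right)
=(W_{v+h}-W_v)-hP+(x-\theta)\,uP .
\end{equation}
Both $W_{v+h}-W_v$ and $hP$ are positive measures of mass $h$, and
$\int u\,dP=0$. So the right hand side integrates to zero, which shows that
$\int u^2\,dP=h$. By the Cauchy--Schwarz inequality,
$\int|u|\,dP\leq\sqrt h$. The right hand side of \eqref{error} therefore has
norm at most $2h+|x-\theta|\sqrt h$, and \eqref{TV} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
Take a compact interval $K\subset J$ whose interior contains $\supp(X_t)$. By
\eqref{density} and \eqref{atom}, $P$ is concentrated on $K$ once $h$ is below
a threshold that does not depend on $x$. For $x,y\in J$ we have
$\frac{f(y)-f(x)}{y-x}=\int_0^1f'(x+r(y-x))\,dr$, so
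$$
g(x,y):=\frac{\partial}{\partial x}\,\frac{f(y)-f(x)}{y-x}
=\int_0^1(1-r)f''\bigl(x+r(y-x)\bigr)\,dr .
$$
This function is continuous, also on the diagonal, and on $K\times K$ it is
bounded by $M=\frac12\max_K|f''|$. Taylor's formula reads
$f(y)-f(x)=uf'(x)+u^2g(x,y)$. The linear term integrates to zero by
\eqref{mean}, so \eqref{TV} gives
$$
\left|\int_\RR\frac{f(y)-f(x)}{h}\,P(dy)
-\int_\RR g(x,y)\,w_{\theta,v}(dy)\right|
\leq M\,\frac{2h+|x-\theta|\sqrt h}{v}.
$$
The bound tends to zero with $h$, uniformly in $x\in\supp(X_t)$. Thus
$(L_tf)(x)$ equals the second expression in \eqref{generator}. Since $g$ is
bounded on $K\times K$, the derivative that defines $g$ can be taken outside
the integral, and this gives the first expression.
\end{proof}

\appendix
\section{Notes}\label{Sect:Notes}

\begin{note}\label{N:atom}
To compare \eqref{atom} with \cite[Section 2]{Bryc}, let
$\Delta=\sqrt{\theta^2-4\tau}>0$, so that
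$\beta=-\sgn(\theta)(|\theta|+\Delta)/2$ and $T=|\beta|\Delta$. For $\tau=0$
this gives $t/\beta=-t/\theta$ and $T=\theta^2$. For $\tau>0$ it gives
$$
\frac t\beta=-t\,\frac{\theta-\sgn(\theta)\Delta}{2\tau},\qquad
T=\frac{2\tau\Delta}{|\theta|-\Delta}.
$$
In both cases $t/\beta$ is the point called $a_*(t)$ in \cite{Bryc}, and the
weight assigned to it there is $(1-t/T)/(1-s/T)$ for $t<T$ and zero for
$t\geq T$.
\end{note}

\begin{note}\label{N:mass}
The calculation of Section \ref{Sect:Ele} also confirms that \eqref{density}
and \eqref{atom} make $P$ a probability measure; this fact was not used in
that section. Lemmas \ref{L:int} and \ref{L:key} give $\int(h-bu)\,dP=h$. We
show that $P$ is positive and finite, and that $\int(h-au)\,dP=h$ too.

If $x\in I_t$, then $b=\bar a$ and $|b|^2=v$, so there is no atom. The
denominator \eqref{quadratic} equals $|h-au|^2$, which is positive on
$I_{t+h}$, and the second identity is the complex conjugate of the first.

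Otherwise $x=t/\beta$ and $t<T$, so $b=\beta$ and $a=v/\beta$ are real and
distinct. For real $z$ the integrand in \eqref{H} lies in $[0,1]$, because its
denominator is $(z-\cos\phi)^2+\sin^2\phi$. As $h-au>0$ on $I_{t+h}$, it
follows that $P$ is positive and finite. It also follows that $H$ is
continuous on $\RR$, and $H(z)=z^{-2}H(1/z)$ then gives
$H(z)=\min\{1,z^{-2}\}$ for real $z\neq0$. Taking $z=b/\sqrt{v+h}$ and adding
the atom, we get
$$
\int(h-au)\,dP=h\min\Bigl\{1,\frac{v+h}{b^2}\Bigr\}
+h\Bigl(1-\frac v{b^2}\Bigr)\frac{(b^2-v-h)^+}{b^2-v}=h .
$$

When $a\neq b$, the two identities imply $P(\RR)=1$. The case $a=b$ occurs
only at the endpoints of $I_t$, and it follows because the density is jointly
continuous in $(x,y)\in I_t\times I_{t+h}$.
\end{note}

\begin{note}
The closest earlier proof is that of Bryc and Weso\l owski \cite{BW14}, who
treat all $q$-Meixner processes; the present case is $q=0$. The use of the
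measures $h^{-1}(y-x)^2P_{t,t+h}(x,dy)$ together with Taylor's formula is
taken from their Section 3, and they already obtain \eqref{generator} for
bounded functions with a bounded continuous second derivative. They prove weak
convergence of these measures \cite[Theorem 1.4]{BW14} by the method of
moments. For this they first compute the generator on all polynomials, using
martingale polynomials, identities between orthogonal polynomials from
\cite{BW05}, and two inductions. Here that work is replaced by the identity
\eqref{error}, which also gives the total variation bound \eqref{TV}.
\end{note}

\begin{note}
Lemma \ref{L:int} is the integral of the generating function of the Chebyshev
polynomials of the second kind. It also appears, evaluated by residues, as a
step in the proof of \cite[Lemma 3.1]{Bryc}. The density \eqref{density} is a
Bernstein--Szeg\H{o} weight \cite[Section 2.6]{Szego}, and its denominator
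appears in factored form, in rescaled variables, in \cite[Section 3]{Bryc}.
There the factorization serves to compute an integral transform of the
transition probabilities, case by case. The resulting family of martingales is
then inserted into Cauchy's formula, which is why $f$ is assumed analytic.
\end{note}

\begin{note}
The idea of reading a generator off an explicit density occurs in \cite{BKS},
where the kernel of the free Ornstein--Uhlenbeck process is differentiated
formally to give a multiple of $(y-x)^{-2}$ with respect to the semicircle
law.
\end{note}

\begin{note}
Anshelevich \cite[Theorem 15]{Ansh} finds the generator of every free L\'evy
process with finite variance, starting from Biane's subordination formula for
resolvents and extending by a density argument. Wang \cite{Wang} uses this
generator in a limit theorem for the finite free heat flow. Generators of
further quadratic harnesses are found in \cite{BW15,WZ} by solving a
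commutation equation in an algebra of polynomial sequences. These results
cover more processes than the proof above, which relies on the explicit form
of \eqref{density}.
\end{note}

\end{document}
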